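# Semiclassical approximation for a dissipative nonlinear oscillator at exponentially long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $S$-matrix of a kicked nonlinear oscillator with non-Hermitian dissipation is evaluated in the regime of strong chaos. An expansion around one complex classical orbit is proved to hold for times exponentially long in $1/\hbar$, in place of the logarithmic breaking time. Explicit expressions are derived for the leading poles and for the decay rate.

---

We study how long a semiclassical description of a chaotic oscillator with dissipation remains accurate. Without dissipation, expansions around a chaotic trajectory fail at the Ehrenfest time, which is logarithmic in $\hbar$ [1]. For the non-Hermitian kicked oscillator, Iomin [2] expanded the $S$-matrix autocorrelation around real trajectories and estimated the breaking time as $\ln(I_{cl}/\tilde h)/(\Lambda-\gamma T)$. Here $I_{cl}$ is a classical action, $\tilde h$ the dimensionless Planck constant, $\Lambda$ the Lyapunov exponent and $\gamma T$ the dissipation per period. The same scale had been found for a web map [3].

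Later work on non-Hermitian dynamics gave Gaussian wave packet equations [4] and, for weakly damped chaotic systems, bounds on the decay rates based on propagation over logarithmic times [5]. For unitary Anosov maps the trace formula was extended to any multiple of the Ehrenfest time [6]. For Lindblad equations, which describe a different form of dissipation, classical correspondence was proved up to times $\hbar^{-1/2}$ at fixed coupling [7]. To our knowledge, none of these results locates individual poles of a lossy chaotic map or controls its survival probability at long times.

Below we prove that, for the model of Ref. [2], the logarithm can be replaced by an exponential if the expansion is made around a complex orbit. Several tools are borrowed. Complex orbits of kicked maps are discussed in [8], and their labelling at strong chaos is that of the anti-integrable limit [9]. Contour rotation followed by a harmonic approximation was used for non-self-adjoint transfer operators in [10], which is the work closest to ours in method. We also use ideas from analytic stationary phase [11] and complex cone contraction [12].

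The Hamiltonian is
$$
\mathcal H=\hbar\omega_\gamma\hat n+\hbar^2\mu\hat n^2-\hbar\epsilon(a^\dagger+a)\delta_T(t),\qquad \hat n=a^\dagger a,\quad \omega_\gamma=\Omega-i\gamma/2, \tag{1}
$$
where $\delta_T$ is a train of kicks of period $T$, and $\gamma,\mu,\epsilon>0$. Put $\tilde h=\hbar\mu T$, $q=e^{-\gamma T/2}$ and $D(\epsilon)=e^{\epsilon(a^\dagger-a)}$. After the rotation $a\to ia$, the evolution operator over one period is $\mathcal U=UB$. We use its symmetrized form $\mathcal V$:
$$
U=D(\epsilon)e^{-i(\Omega T\hat n+\tilde h\hat n^2)},\qquad B=q^{\hat n},\qquad \mathcal V=B^{1/2}UB^{1/2}. \tag{2}
$$
The operator $\mathcal V$ is unitarily equivalent to the propagator between the midpoints of successive periods. It has the same nonzero eigenvalues $\lambda_k$ as $\mathcal U$, and we order them by decreasing modulus. They are the poles, in the variable $e^{-iET}$, of
$$
S(E)=\mathcal V^\dagger-\sqrt{1-\mathcal V^\dagger\mathcal V}\,\frac1{e^{-iET}-\mathcal V}\,\sqrt{1-\mathcal V\mathcal V^\dagger}. \tag{3}
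$$
With $\mathcal U$ in place of $\mathcal V$, this is the $S$-matrix of Refs. [2,13], up to a constant unitary factor.

Expand (3) in powers of $\mathcal V$ and omit the two prompt terms, which are not Hilbert–Schmidt. The energy average of $\operatorname{tr}S^\dagger(E+\mathcal E/2T)S(E-\mathcal E/2T)$ is then
$$
R(\mathcal E)=\sum_{t\ge1}e^{-i\mathcal E(t+1)}\big[\mathcal M(t)-2\mathcal M(t+1)+\mathcal M(t+2)\big],\qquad \mathcal M(t)=\operatorname{tr}\mathcal V^{\dagger t}\mathcal V^t. \tag{4}
$$
Since $\|B\|\le1$, the trace $\operatorname{tr}\mathcal U^{\dagger t}\mathcal U^t$ used in [2] lies between $\mathcal M(t+1)$ and $\mathcal M(t-1)$. Both traces decay at the rate $\mathcal G=-\ln|\lambda_0|^2$.

The results are expressed through
$$
p=\tanh\frac{\gamma T}4,\quad N=\frac{\epsilon^2q}{(1+q)^2},\quad \kappa=\tilde hN,\quad \nu=\frac{\pi^2N}{\kappa^2},\quad \delta_c=\frac{1+p^2}4, \tag{5}
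$$
and the detuning $\delta\in[-\frac12,\frac12]$ defined by $\Omega T+2\kappa+2\pi\delta\equiv\pi\pmod{2\pi}$. The parameter $\kappa$ is proportional to the chaos parameter of [2]. The semiclassical limit is $N=\kappa/\tilde h\to\infty$ with $\gamma T$ and $\kappa$ fixed.

The positive constants $c,C,C_0,\kappa_0$, and those implied in $O(1/\kappa)$, depend only on $\gamma T$. Constants marked by an asterisk may also depend on $\kappa$ and on the index $k$. None depends on $N$, $\Omega$ or $t$. We prove four statements.

**(i)** For all parameter values, and for any real function of $\hat n$ in place of the nonlinearity,
$$
\mathcal G\ge p\epsilon^2,\qquad e^{-\mathcal Gt}\le\mathcal M(t)\le\frac{e^{-p\epsilon^2t}}{1-q^2}. \tag{6}
$$

**(ii)** Strong chaos saturates this bound at every frequency. For $\kappa\ge\kappa_0$ and large $N$,
$$
\mathcal G=p\epsilon^2+\frac{\nu}{4p}\Big[\min\big\{4\delta^2,\ (1-2|\delta|)^2+p^2\big\}+O(1/\kappa)\Big]. \tag{7}
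$$

**(iii)** Let also $|\delta|\le\delta_c-C_0/\kappa$. For each fixed $k\ge0$,
$$
\lambda_k=\lambda_{sc}\,\chi^{-k}\exp\Big[\sum_{j=1}^J\alpha_j^{(k)}N^{-j}+O(\varepsilon_J)\Big], \tag{8}
$$
where $\lambda_{sc}$ and $\chi$ are given by a complex fixed point, Eqs. (30) and (31). For $|\delta|\ge\delta_c+C_0/\kappa$ the leading poles come in pairs. They are equal to $\pm$ the right side of (8), evaluated on a complex orbit of period two.

**(iv)** For $\kappa\ge\kappa_0$, $|\delta|\le\delta_c-C_0/\kappa$, large $N$ and **all** $t\ge2$,
$$
\mathcal M(t)=\mathcal M_{sc}(t)\exp\Big[t\sum_{j=1}^J\alpha_j(t)N^{-j}+O(t\varepsilon_J)\Big], \tag{9}
$$
where $\mathcal M_{sc}(t)$ is the contribution (28) of a single complex orbit.

In (8) and (9) the coefficients are independent of $N$ and bounded by $C_*^{j+1}j!$. One may take any fixed $J\ge0$, with $\varepsilon_J=N^{-J-1}$. One may also take $J=\lfloor c_*'N\rfloor$, with $\varepsilon_J=e^{-c_*N}$.

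We begin with an exact reduction. Let $\beta=\sqrt N$ and $G_y=D(\beta)y^{\hat n}D(-\beta)$ for $-1<y<1$. In the Bargmann representation, $D(\epsilon)\psi(z)=e^{-\epsilon^2/2+\epsilon z}\psi(z-\epsilon)$ and $y^{\hat n}\psi(z)=\psi(yz)$. Hence
$$
G_y\psi(z)=e^{(1-y)\beta(z-\beta)}\psi\big(yz+(1-y)\beta\big). \tag{10}
$$
The operator $B^{1/2}D(\epsilon)(-1)^{\hat n}B^{1/2}$ sends $\psi$ to $e^{-\epsilon^2/2+\sqrt q\epsilon z}\psi(-qz+\sqrt q\epsilon)$. Since $(1+q)\beta=\sqrt q\,\epsilon$, comparison with (10) gives
$$
\mathcal V=e^{-p\epsilon^2/2}\,G_{-q}F,\qquad F=e^{-i[(\Omega T-\pi)\hat n+\tilde h\hat n^2]}. \tag{11}
$$
As $F$ is unitary, the singular values of $\mathcal V$ are $e^{-p\epsilon^2/2}q^k$, which proves (i). This is an elementary case of the norm formulas for shifted oscillators [14]. It also shows that the bracket in (4) equals $\mathcal M(t)[1+O(e^{-p\epsilon^2})]$. Thus (9) determines every harmonic of $R$ with $t\ge2$, while $\mathcal M(1)=e^{-p\epsilon^2}/(1-q^2)$ exactly.

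All remaining quantities are traces of cyclic chains,
$$
Z=\operatorname{tr}\prod_{j=1}^LG_{y_j}F^{\sigma_j},\qquad y_j\in\{-q,q^2\},\quad\sigma_j=\pm1. \tag{12}
$$
We call the factors $G$ bonds and the factors $F$ sites. The poles are determined by the chains with all $y_j=-q$ and all $\sigma_j=1$. Because $G_{-q}^2=G_{q^2}$, the survival trace is a chain of length $L=2t-2$:
$$
\mathcal M(t)=e^{-p\epsilon^2t}\operatorname{tr}\Big[G_{q^2}F(G_{-q}F)^{t-2}\,G_{q^2}F^{-1}(G_{-q}F^{-1})^{t-2}\Big]. \tag{13}
$$

We next evaluate a bond in the number basis, with $n=Nx$ and $n'=Nx'$. Cauchy's formula applied to (10) gives
$$
\begin{aligned}
\langle n|G_y|n'\rangle&=\frac{d(n)}{d(n')}\oint\frac{dv}{2\pi iv}\,e^{-Nf},\qquad d(n)=(n!\,e^nn^{-n})^{1/2},\\
f&=(1-y)(1-v)+x\ln v-x'\ln(1-y+yv)-\tfrac12(x\ln x-x)+\tfrac12(x'\ln x'-x').
\end{aligned} \tag{14}
$$
At $x=x'=1$ and $v=e^{i\phi}$, the inequality $\ln(1-u)\le-u$ gives $\operatorname{Re}f\ge(1-y^2)(1-\cos\phi)$. So for $x,x'$ near $1$ the integral is governed by one nondegenerate saddle $v(x,x')$ near $1$. With an auxiliary variable $v'$, the saddle and the critical value $W_y$ of $f$ are
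$$
\begin{gathered}
x=v(1-y+yv'),\qquad x'=v'(1-y+yv),\\
W_y(x,x')=(1-y)\Big(1-\frac{v+v'}2\Big)+x\ln\frac v{\sqrt x}+x'\ln\frac{v'}{\sqrt{x'}}.
\end{gathered} \tag{15}
$$
The function $W_y$ is symmetric and holomorphic near $(1,1)$, and $\partial_1W=\ln(v/\sqrt x)$. Let $w$ be the second derivative of $f(ve^{i\phi})$ at $\phi=0$. Then
$$
w=x-\frac{y^2v^2v'^2}{x'},\qquad \partial_1^2W=\frac1w-\frac1{2x},\qquad\partial_1\partial_2W=-\frac{yvv'}{x'w}. \tag{16}
$$
Put $x=1+\pi\xi/\kappa$. For bounded complex $\xi,\xi'$ we obtain
$$
NW_y=\nu\big[Q_y(\xi,\xi')+O(1/\kappa)\big],\qquad Q_y=\frac18\Big[\frac{1-y}{1+y}(\xi+\xi')^2+\frac{1+y}{1-y}(\xi-\xi')^2\Big]. \tag{17}
$$

Fix a large integer $\ell$. We call the range $|\xi-\delta|<\ell+\frac12$ the window, and move its ends to the nearest half-integer values of $n$. Conjugate every bond by the diagonal operator equal to $d(n)/d(\lfloor N\rfloor)$ in the window and to $1$ outside. By Stirling's formula this operator and its inverse are bounded by $2$. It commutes with $F$, so $Z$ is unchanged. The conjugated bond is $A+\Delta$, where $A$ vanishes unless both indices are in the window, and there
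$$
A(x,x')=\int_{-\phi_0}^{\phi_0}\frac{d\phi}{2\pi}\exp\big[-Nf\big(x,x',v(x,x')e^{i\phi}\big)\big]. \tag{18}
$$
We fix $\phi_0$ so small that $\operatorname{Re}(f-W)\ge c\phi^2$ on this arc, also for complex $x,x'$ near $1$. Then $A$ is holomorphic and $|A|\le e^{-N\operatorname{Re}W}$.

Inside the window, $\Delta$ comes from the rest of the circle and is $O(e^{-cN})$. Outside, the squared norm of row $n$ of $G_y$ is $\langle n|G_{y^2}|n\rangle$. For $y>0$ these diagonal elements have the generating function of a displaced thermal state,
$$
\operatorname{tr}(e^{\vartheta\hat n}G_y)=\frac1{1-ye^\vartheta}\exp\frac{N(1-y)(e^\vartheta-1)}{1-ye^\vartheta}=O\big(e^{N\vartheta+CN\vartheta^2}\big)
$$
for small real $\vartheta$. Chernoff's bound gives $\|\Delta\|_2\le\varsigma^3$ with $\varsigma=e^{-c\ell^2\nu}$, once $\kappa$ is large compared with $\ell$. Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and $c$ does not depend on $\ell$.

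Now we turn the sums over $n$ into contour integrals, as is done for Gauss sums. On the integers, $F$ coincides with each of the functions
$$
F_m=\exp\big[-iN\kappa(x^2-2r_mx)\big],\qquad r_m=1+\frac{\pi\xi_m}\kappa,\quad \xi_m=m+\delta. \tag{19}
$$
They satisfy $F_{m+1}=e^{2\pi in}F_m$ and $|F_m|=\exp[2\kappa\nu(\operatorname{Re}\xi-\xi_m)\operatorname{Im}\xi]$. Let $\Gamma_\pm$ join the ends of the window, from left to right, along the upper and lower halves of the rectangle $|\operatorname{Im}\xi|\le\frac14$. For holomorphic $\psi$, the residue theorem for $F_0\psi/(e^{2\pi in}-1)$ and two finite geometric sums give
$$
\sum_{n\in\text{window}}F\psi=\sum_{|m|\le\ell}\int_{\Gamma_m}F_m\psi\,dn+\int_{\Gamma_+}\frac{F_{\ell+1}\psi\,dn}{1-e^{2\pi in}}+\int_{\Gamma_-}\frac{F_{-\ell-1}\psi\,dn}{1-e^{-2\pi in}}. \tag{20}
$$
Each $\Gamma_m$ may be any path in the rectangle joining the ends of the window. We let it follow the upper half, cross to the lower half along the slanted segment $\xi=\xi_m+e^{-i\pi/4}u$, and follow the lower half. A segment may be displaced by $O(1/\kappa)$, and we use this freedom below. For $F^{-1}$ we take the complex conjugate contours.

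The weights multiplying $\psi\,dn$ in (20) are at most $1$ on the vertical sides and $O(e^{-\kappa\nu/10})$ on the horizontal sides. On a slanted segment they are at most $\exp[-\nu(\kappa u^2/2-C/\kappa)]$.

Formula (20) applies at a site whose two bonds are both $A$. We keep the other terms exactly, as follows. Expand (12) in $A$ and $\Delta$. Call a site of type 0 if both its bonds are $A$, of type 1 if its left bond is $\Delta$, and of type 2 if its left bond is $A$ and its right bond is $\Delta$. A site of type 0 runs over the disjoint union of the contours in (20), and the others run over the integers. Share the weight of each site equally between its two bonds. Then $Z=\operatorname{tr}\prod_j\mathsf T_j$ for $L\ge2$, where, with the weights understood,
$$
\mathsf T_j=\begin{pmatrix}A&0&\varsigma A\\ \varsigma A&\Delta&\varsigma^2A\\ 0&\varsigma^{-2}\Delta&0\end{pmatrix}. \tag{21}
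$$
Rows and columns refer to the types of the left and right sites. The powers of $\varsigma$ come from a similarity transformation by $\operatorname{diag}(1,\varsigma^{-1},\varsigma)$ and cancel in the trace.

On the rectangle, $\operatorname{Re}Q_y\ge c[(\operatorname{Re}\xi)^2+(\operatorname{Re}\xi')^2]-C$, with constants independent of $\ell$. Therefore a block of (21) that contains $\varsigma$ or $\Delta$, or involves a vertical side, has norm at most $e^{-\nu(c\ell^2-C)}$. A block involving a horizontal side has norm at most $e^{-\nu(\kappa/20-C)}$. Powers of $N$ are absorbed here and below, since $\nu\to\infty$. Choosing first $\ell$ and then $\kappa_0$, we make all these blocks smaller than $e^{-\nu/p}$.

There remain the blocks between two slanted segments. On them $\operatorname{Re}Q_y\ge Q_y(\xi_m,\xi_{m'})-C(|u|+|u'|+1/\kappa)$, and $\kappa u^2/4-C|u|\ge-C^2/\kappa$. Hence
$$
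\|\mathsf T_j^{(m,m')}\|_2\le\exp\big\{-\nu\big[Q_{y_j}(\xi_m,\xi_{m'})-C/\kappa\big]\big\}. \tag{22}
$$

The minimum of $Q_y$ on the lattice is found by separating even and odd $m+m'$. For $y=-q$,
$$
\min_{m,m'}Q_{-q}(\xi_m,\xi_{m'})=\frac1{8p}\min\big\{4\delta^2,\ (1-2|\delta|)^2+p^2\big\}\le\frac1{8p}. \tag{23}
$$
For $|\delta|<\delta_c$ it is attained only at $(0,0)$. For $|\delta|>\delta_c$ it is attained only at $(0,m_1)$ and $(m_1,0)$, where $m_1=-\operatorname{sgn}\delta$. All other pairs are higher by at least $c\,\big||\delta|-\delta_c\big|$. For $y=q^2$ and $|\delta|\le\delta_c$, the minimum is at most $\frac18$ and is attained only at $(0,0)$, with a gap of at least $c$. The dominant labels of the sites are thus $m_j\equiv0$ in the first range of $\delta$, and alternately $0$ and $m_1$ in the second.

For these labels the action of the chain is $\Phi=\sum_j\Phi_j$, with
$$
\Phi_j=W_{y_j}(x_{j-1},x_j)+\frac{i\kappa}2\sum_{l=j-1,j}\sigma_l\,(x_l^2-2r_{m_l}x_l). \tag{24}
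$$
Its stationary points obey
$$
x_j=r_{m_j}+\frac{i\sigma_j}{2\kappa}\big[\partial_2W_{y_j}(x_{j-1},x_j)+\partial_1W_{y_{j+1}}(x_j,x_{j+1})\big]. \tag{25}
$$
On the polydisc $|x_j-r_{m_j}|\le1/\kappa$ one has $\partial W=O(1/\kappa)$ and $\partial^2W=O(1)$. The right side of (25) is therefore a contraction in the maximum norm, uniformly in $L$. Its unique fixed point $x_j^*=r_{m_j}+O(\kappa^{-2})$ is the complex orbit, and it has the periodicity of the chain. Denoting values on it by an asterisk, we have $N\operatorname{Re}\Phi_j^*=\nu[Q_{y_j}(\xi_{m_{j-1}},\xi_{m_j})+O(1/\kappa)]$.

Displace the dominant segments so that they pass through the $x_j^*$. The linear terms of $\Phi_j$ and $\Phi_{j+1}$ at $x_j^*$ cancel. We remove them from the individual bonds by conjugating with an exponential factor on the dominant segment. This factor is $e^{O(\nu|u|)}$, so (22) and the bounds preceding it remain valid. If $\big||\delta|-\delta_c\big|\ge C_0/\kappa$ with $C_0$ large, all non-dominant blocks of $\mathsf T_j$ are then $O(e^{-c_*N})$ relative to $|e^{-N\Phi_j^*}|$.

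In a dominant block put $\eta=N^{-1/2}$, $x_j=x_j^*+e^{-i\pi\sigma_j/4}\eta s/\sqrt\kappa$ and $\phi=\eta\varphi$. The block becomes $e^{-N\Phi_j^*}\mathsf L_j$, where
$$
\mathsf L_j(s,s')=\frac{e^{-i\pi(\sigma_{j-1}+\sigma_j)/8}}{2\pi\sqrt\kappa}\int d\varphi\,e^{-\Psi_j(\eta Y)/\eta^2},\qquad Y=(s,s',\varphi). \tag{26}
$$
The functions $\Psi_j$ are independent of $N$, and are holomorphic and uniformly bounded in a common neighborhood of $0$. They begin with the quadratic form
$$
\tfrac12\big[s^2+s'^2+(1-y_j^2)\varphi^2\big]+O(|Y|^2/\kappa).
$$
Moreover, $\operatorname{Re}\Psi_j\ge c|Y|^2$ on the whole real domain of integration. This follows from the bound on the arc in (18), and from the fact that the second derivatives of $W$ are small compared with $\kappa$.

Let $\mathsf L_j(\eta,b)$ be (26) restricted to $|Y|\le b$. For a small $\rho>0$, it is holomorphic in the complex disc $|\eta|\le\rho/b$. In that disc the exponent differs from its quadratic part by at most $C_*\rho|Y|^2$. Hence, for $b'\ge b$ and whenever both sides are defined,
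$$
\|\mathsf L_j(\eta,b)-\mathsf L_j(0,\infty)\|_2\le C_*(\rho+e^{-cb^2}),\qquad\|\mathsf L_j(\eta,b)-\mathsf L_j(\eta,b')\|_2\le C_*e^{-cb^2}. \tag{27}
$$
For the physical value of $\eta$ and $b=\rho\sqrt N/e$, the cutoff changes $\mathsf L_j$ by $O(e^{-c_*N})$.

The Gaussian operators $\mathsf L_j(0,\infty)$ give the semiclassical value of the chain. With $w_j$ from (16) and the Hessian $\Phi''$ evaluated on the orbit,
$$
Z_{sc}=e^{-N\Phi^*}\Big(\det\Phi''\prod_jw_j\Big)^{-1/2},\qquad\mathcal M_{sc}(t)=e^{-p\epsilon^2t}Z_{sc}. \tag{28}
$$
The root is fixed by the Gaussian integral, and the second formula refers to the chain (13).

The decisive point is that errors add along the chain and are not amplified by the instability. Up to a constant factor, $\mathsf L_j(0,\infty)=P+O(1/\kappa)$, where $P$ is the orthogonal projector on $e^{-s^2/2}$. We claim that for any operators with $\|X_j\|_2,\|X_j'\|_2\le\frac1{16}$ and any $L\ge2$,
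$$
\Big|\ln\operatorname{tr}\prod_j(P+X_j)\Big|\le L,\qquad\Big|\ln\frac{\operatorname{tr}\prod_j(P+X_j)}{\operatorname{tr}\prod_j(P+X_j')}\Big|\le CL\max_j\|X_j-X_j'\|_2, \tag{29}
$$
with a holomorphic branch of the logarithm.

To see this, allow $\|X_j\|_2\le\frac18$. Write vectors as $(1,\mathbf u)$, with $\mathbf u\in\ker P$ and $\|\mathbf u\|\le1$. Then $(P+X_j)(1,\mathbf u)=g_j(1,\mathbf u')$, with $|g_j-1|\le\frac14$ and $\|\mathbf u'\|\le\frac13$. The map induced by $P+X_j$ between the quotients by these two lines, both identified with $\ker P$, has Hilbert–Schmidt norm at most $\frac14$. Divided by $g_j$, it is the derivative of $\mathbf u\mapsto\mathbf u'$, which is therefore a contraction.

The product thus has an invariant line, with eigenvalue $\prod g_j$. The quotient contributes at most $4^{-L}$ to the trace. So the trace equals $(1+r)\prod g_j$ with $|r|\le3^{-L}$, which gives the first inequality of (29). Cauchy's estimate gives the second.

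Take $\kappa$ large, $\rho$ small and $b\ge b_*$. In the range of (iv), the bound (29) applies both to the operators $\mathsf L_j(\eta,b)$ and to the normalized $\mathsf T_j$, regarded as acting in a common space. Discarding the non-dominant blocks and imposing the cutoff therefore changes $\ln Z$ by $O(Le^{-c_*N})$, for every $L$.

For the poles all $\mathsf T_j$ equal one operator $\mathsf T$. In the period-two range both segments $0$ and $m_1$ are displaced at every site. No conjugation is needed, because by the symmetry of $W$ the linear terms vanish in each bond. The powers of $\mathsf T$ and $G_{-q}F$ have equal traces from the second on. The two operators therefore have the same regularized determinant [15], and hence the same nonzero eigenvalues.

Let $(x,x')$ be two consecutive points of the orbit, with $x=x'$ for the fixed point. Define
$$
\begin{gathered}
\zeta=-\frac{qvv'}{\sqrt{xx'}},\qquad\chi+\frac1\chi=-\frac{2\sqrt{(\partial_1^2W+i\kappa)(\partial_2^2W+i\kappa)}}{\partial_1\partial_2W},\\
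\lambda_{sc}=(\zeta\chi)^{-1/2}e^{-p\epsilon^2/2-N\Phi_1^*}.
\end{gathered} \tag{30}
$$
Here $|\chi|>1$, the root in the second formula is close to $i\kappa$, and $(\zeta\chi)^{-1/2}$ is the principal value.

The Hessian $\Phi''$ is a periodic tridiagonal matrix, and (16) gives $\det\Phi''\prod w_j=(\zeta\chi)^L(1-\chi^{-L})^2$. Therefore
$$
e^{-p\epsilon^2L/2}Z_{sc}=\frac{\lambda_{sc}^L}{1-\chi^{-L}}=\sum_{k\ge0}(\lambda_{sc}\chi^{-k})^L.
$$
For the two-cycle this expression is counted twice when $L$ is even, and the odd traces vanish. Consequently the Gaussian approximation to $e^{-p\epsilon^2/2}\mathsf T$ has the simple eigenvalues $\lambda_{sc}\chi^{-k}$ for the fixed point and $\pm\lambda_{sc}\chi^{-k}$ for the two-cycle, and no other nonzero spectrum.

Any fixed number of these eigenvalues remain simple, and remain the leading ones, under the perturbations (27) if $\rho$ is small and $b$ is large. They depend holomorphically on the operator. The discarded blocks change them by a relative amount $O(e^{-c_*N})$.

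For the fixed point, substitution of (15) and (16) into (25) and (30) gives, with $n_*=Nx^*$,
$$
\begin{gathered}
\zeta=e^{-i(\omega_\gamma T+2\tilde hn_*)},\qquad n_*=-\frac{\epsilon^2\zeta}{(1-\zeta)^2},\qquad\chi+\frac1\chi=\zeta+\frac1\zeta+2i\tilde hn_*\Big(\frac1\zeta-\zeta\Big),\\
\lambda_{sc}=(\zeta\chi)^{-1/2}\exp\Big[-\frac{\epsilon^2}2\,\frac{1+\zeta}{1-\zeta}+i\tilde hn_*^2\Big].
\end{gathered} \tag{31}
$$
The relevant solution is the one with $n_*/N=r_0+O(\kappa^{-2})$.

It remains to derive the series in (8) and (9). Let $H(\eta,b)$ be either $L^{-1}\ln\operatorname{tr}\prod_j\mathsf L_j(\eta,b)$ or the logarithm of one of the above eigenvalues of the normalized cutoff operator. It is holomorphic and bounded in $|\eta|\le\rho/b$. It is even in $\eta$, by the reflection $Y\to-Y$. By (27), it changes by $O(e^{-cb^2})$ when $b$ is increased. Its Taylor coefficients $H_j(b)$ therefore satisfy
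$$
|H_j(b)|\le C_*(b/\rho)^j,\qquad|H_j(b')-H_j(b)|\le C_*e^{-cb^2}\big((b+1)/\rho\big)^j\quad(b\le b'\le b+1). \tag{32}
$$
Summation over unit steps in $b$ shows that the limits $H_j=H_j(\infty)$ exist and that $|H_{2j}|\le C_*^{j+1}j!$. The term $H_0$ is the Gaussian value.

Now set $\eta=N^{-1/2}$ and $b=\rho\sqrt N/e$. By the first bound in (32), the Taylor terms of order above $2J$ sum to $O(e^{-2J})$. For $j\le2J\le cb^2$, the second bound gives
$$
|H_j-H_j(b)|\,\eta^j\le C_*e^{-j}\sum_{l\ge0}e^{-c(b+l)^2+cb(l+1)}\le C_*e^{-j-cb^2/2}.
$$
With $J=\lfloor c_*'N\rfloor$ and $c_*'$ small, we conclude that
$$
H(\eta,b)=\sum_{j=0}^JH_{2j}N^{-j}+O(e^{-c_*N}).
$$
The factorial bound permits truncation at any fixed $J$, with error $O(N^{-J-1})$. This proves (iii) and (iv).

For (ii), the inequality $|\lambda_0|\le e^{-p\epsilon^2/2}\|\mathsf T\|$ together with (22) and (23) bounds $\mathcal G$ from below by (7), for every $\delta$. For $|\delta|\ge\delta_c+C_0/\kappa$, the opposite bound follows from (iii).

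For $|\delta|\le\delta_c+C_0/\kappa$ we use the first trace. The diagonal of $\Delta$ is negligible by the same Chernoff bound, since $|\langle n|G_{-q}|n\rangle|\le\langle n|G_q|n\rangle$. Apply (20) to $\psi=A(x,x)$. As $|\delta|$ stays away from $\frac12$, the single saddle with $m=0$ dominates, and
$$
|\operatorname{tr}G_{-q}F|=\exp\big\{-\nu\big[Q_{-q}(\delta,\delta)+O(1/\kappa)\big]\big\}.
$$
By Weyl's inequality [15], the $k$th eigenvalue of $G_{-q}F$ has modulus at most $q^{k/2}$. Lidskii's theorem [15] then gives
$$
|\operatorname{tr}G_{-q}F|\le(N+1)e^{p\epsilon^2/2}|\lambda_0|+Cq^{N/2}.
$$
The last term is negligible for large $\kappa$. In this range $Q_{-q}(\delta,\delta)$ is within $O(1/\kappa)$ of the minimum (23), which completes the proof of (ii).

The breaking time can now be read from (9). The leading term has relative error $O(t\tilde h)$, and so it holds for $t\ll\tilde h^{-1}$. With $J$ corrections it holds for $t\ll\tilde h^{-J-1}$. With the series truncated at $J=\lfloor c_*'N\rfloor$, the breaking time satisfies
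$$
\tau_\hbar\ge\exp(c_*/\tilde h). \tag{33}
$$
The decay rate is controlled without any restriction on time or frequency. Indeed, (6) and (7) give $-\ln\mathcal M(t)=p\epsilon^2t\,[1+O(\kappa^{-2})]$ for all $t\ge1$. The singularity of $R(\mathcal E)$ at $\mathcal E=i\mathcal G$, whose position was expressed in [2] through an unspecified mean action, is thereby located explicitly.

These results require a fixed $\gamma T>0$ and, apart from (i), large $\kappa$. In this regime $\mathcal G\gg1$, so the small-width expansion that produces a Lorentzian $R(\mathcal E)$ does not apply. The relative accuracy (9) is proved in the fixed-point range, which contains more than half of all frequencies because $\delta_c>\frac14$. In the period-two range we have proved (6)–(8). In the transition interval of width $O(1/\kappa)$ between the two ranges, we have proved only (6) and (7).

Finally, we identify the orbit. By (15), a bond takes the pair of amplitudes $\beta(v',\,1-y+yv)$ to $\beta(1-y+yv',\,v)$. By (25), a site rotates them through the nonlinear phase. For $y=-q$ and $\sigma=1$, after a rescaling by $q^{\pm1/2}$, the combined step is
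$$
z\to\zeta z+\epsilon,\qquad\bar z\to\bar z/\zeta+\epsilon,\qquad\zeta=e^{-i(\omega_\gamma T+2\tilde hz\bar z)}. \tag{34}
$$
This is the Hamiltonian map of (1), with $z$ and $\bar z$ independent. Equation (31) describes its fixed point, and $\chi^{\pm1}$ are the multipliers. The orbit is strongly unstable, with $|\chi|\simeq4\kappa\sinh(\gamma T/2)$. This instability sets the spacing of the poles in (8), but it does not limit the time of validity.

The classical attractor is obtained instead by keeping the first equation of (34) and imposing $\bar z=z^*$. A heuristic random-phase estimate on it gives $\langle|z|^2\rangle=\epsilon^2/(1-q^2)$, and hence a loss exponent of $\epsilon^2$ per period. The true exponent (7) is smaller by the factor $\tanh(\gamma T/4)$, because the surviving amplitude follows the complex orbit of least loss.
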